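# On the Optimality Equation for Real Time Coding with Limited Lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** An i.i.d. source is sent over a memoryless channel with feedback. The encoder sees $d$ symbols ahead, and the decoder may not wait. The main result of Asnani and Weissman (2011) identifies the least average distortion $D(d)$ with the constant in an average cost optimality equation (ACOE). We give a short proof that uses no Markov decision theory and no structure theorem: every code is at best a mixture of tree codes, and the equation telescopes along the tree. We also show that the equation always has a bounded solution.

The equation must be stated with the decoder's belief as its only state. The 2011 form also puts the encoder's window in the state, and we show by example that it can give the wrong value. It always gives a lower bound, from which the Asnani–Weissman condition for optimality of symbol by symbol coding follows at once.

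## I. Introduction

### A. Motivation and Related Work

A memoryless source is to be reproduced without delay at the output of a memoryless channel. The encoder has feedback and a buffer holding the next $d$ source symbols. How small can the average distortion be? Asnani and Weissman [1] regard the buffer contents $V_i=U_i^{i+d}$ as a Markov source, derive an ACOE, and apply a verification theorem from [2]. They conclude that any bounded solution determines $D(d)$ and an optimal stationary code.

For Markov sources and finite horizons, Witsenhausen [3] showed that the encoder may forget past source symbols. Walrand and Varaiya [4] showed that it may also replace the past channel outputs by the decoder's belief. Javidi and Goldsmith [5] derived dynamic programming equations in this belief for channels with feedback.

The closest work is that of Wood, Linder and Yüksel [6]. For irreducible aperiodic sources they solve the belief ACOE and prove that stationary codes are optimal, also over noisy channels with feedback. Theirs is the simplest complete treatment we know, and later work such as [7] relies on it. It uses the theorem of [4], discounted control theory for weakly continuous kernels, a Wasserstein estimate, an Abelian lemma, a passage through randomized stationary policies, and a general theorem on the ACOE.

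### B. Contributions and Organization of the Paper

Our contribution is the proof of Theorem 2, whose statement is essentially that of [6] applied to $\{V_i\}$. The implication asserted in [1], that a bounded solution gives $D(d)$ and an optimal stationary code, takes one lemma and one telescoping sum. It holds for every source, channel, loss and lookahead, and for every bounded solution, however irregular. Existence of a solution, which [1] assumes, takes a little more. The only outside result in the proof is Tychonoff's theorem, used for existence.

The statement of [1] needs a correction. **As printed in [1, Section IV-A], the result is false** (Lemma 4), so we cannot prove it literally. We prove the corrected statement in full, and we show what remains true of the printed one (Corollary 3). The symbol by symbol theorem of [1, Section IV-B] is true, and we prove it under a weaker hypothesis. All references to [1] are to the arXiv text of May 2011; we have not compared it with the later journal version. Its separate results on finite memory and side information are not treated here.

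The ingredients have precedents. Lemma 1 combines the marginal matching of Derman and Strauch [8] with Kuhn's conversion of behavioral strategies into mixed ones [9]. Unnormalized beliefs are standard in partially observed control [10]. So is letting a discount vanish under a uniform bound on relative values [11], [12]. Our bound on relative values is a simple case of the simulation arguments in [13] and [6].

Section II states the problem, and Section III reduces it to tree codes. Section IV proves the main theorem and then treats the printed equation and symbol by symbol coding. Section V compares the proof with the earlier one, and Section VI concludes.

## II. Problem Formulation

All alphabets are finite, and $\mathcal P(\mathcal V)$ is the probability simplex on $\mathcal V$. Measures are row vectors, and $\|p\|$ is the total mass of $p$. We write $\mathcal Y^*$ for the set of finite strings over $\mathcal Y$, $\emptyset$ for the empty string, and $|s|$ for the length of $s$. The system has four parts.

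- *Source:* $U_1,U_2,\ldots$ are i.i.d. with law $P_U$.
- *Encoder:* $X_i=f_{e,i}(U^{i+d},Y^{i-1})$.
- *Channel:* given the source and $(X^i,Y^{i-1})$, the output $Y_i$ has law $P_{Y|X}(\cdot|X_i)$.
- *Decoder:* $\hat U_i=f_{d,i}(Y^i)$, incurring a loss $\Lambda(U_i,\hat U_i)\in[0,\Lambda_{\max}]$.

A *code* is an encoder together with a decoder. We also let the encoder use private randomness, independent of the source and the channel noise. The optimal codes found below do not use it.

**Definition 1 (Minimum Distortion).**
$$D(d)=\inf_{\text{codes}}\ \limsup_{N\to\infty}\frac1N\sum_{i=1}^N \mathsf E\,\Lambda(U_i,\hat U_i).$$

**Note 1.** It is convenient to add an independent symbol $U_0\sim P_U$, which the decoder estimates without any observation. This does not change $D(d)$. The windows $V_i=U_i^{i+d}$, $i\ge0$, form a Markov chain on $\mathcal V=\mathcal U^{d+1}$ with transition matrix
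$$K(v,\tilde v)=\mathbf 1\{(\tilde v_1,\ldots,\tilde v_d)=(v_2,\ldots,v_{d+1})\}\,P_U(\tilde v_{d+1}).$$
We say that the system *starts from* $\beta\in\mathcal P(\mathcal V)$ if $V_0\sim\beta$ and the later symbols are i.i.d. $P_U$, independent of $V_0$. The actual system starts from the product law $\nu=P_U^{\otimes(d+1)}$.

## III. Tree Codes: Preliminaries

Let $\mathcal A$ be the finite set of maps $a:\mathcal V\to\mathcal X$. For $a\in\mathcal A$ and $y\in\mathcal Y$, define the matrix
$$M_{a,y}(v,\tilde v)=K(v,\tilde v)\,P_{Y|X}(y|a(\tilde v)).$$
Since $\sum_yM_{a,y}=K$, we have $\sum_y\|pM_{a,y}\|=\|p\|$ for $p\ge0$. The *Bayes envelope* is
$$B(p)=\min_{\hat u}\sum_v p(v)\Lambda(v_1,\hat u),$$
and a minimizing $\hat u$ is a *Bayes response* to $p$.

Every function $h$ on $\mathcal P(\mathcal V)$ is extended to nonnegative vectors by $h(p)=\|p\|\,h(p/\|p\|)$ and $h(0)=0$. This agrees with the formula for $B$.

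**Definition 2 (Tree Code).** A *tree* is a family $\tau=(\tau_s)_{s\in\mathcal Y^*}$ of maps in $\mathcal A$. Put
$$M^\tau_\emptyset=I,\qquad M^\tau_{sy}=M^\tau_sM_{\tau_s,y},\qquad \Delta_i(\beta,\tau)=\sum_{|s|=i}B(\beta M^\tau_s).$$
The *tree code* $(\beta,\tau)$ sends $X_{i+1}=\tau_{Y^i}(V_{i+1})$ and takes $\hat U_i$ to be a Bayes response to $\beta M^\tau_{Y^i}$.

**Lemma 1.** *Let the system start from $\beta$.*

*(a) The tree code $(\beta,\tau)$ has $\mathsf E\Lambda(U_i,\hat U_i)=\Delta_i(\beta,\tau)$ for all $i\ge0$.*

*(b) For every code there is a random tree $T$ such that $\mathsf E\Lambda(U_i,\hat U_i)\ge\mathsf E\Delta_i(\beta,T)$ for all $i\ge0$.*

*Proof.* Take any code. For $|s|=i$, let
$$p_s(v)=\Pr(V_i=v,\,Y^i=s),\qquad q_s(x|v)=\Pr(X_{i+1}=x\mid V_{i+1}=v,\,Y^i=s),$$
where $q_s(\cdot|v)$ is an arbitrary distribution if the conditioning event is null. The new symbol $U_{i+d+1}$ is independent of $(V_i,Y^i)$, and the channel is memoryless. Hence $p_\emptyset=\beta$ and
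$$p_{sy}(v)=(p_sK)(v)\sum_x q_s(x|v)P_{Y|X}(y|x).\tag{1}$$
For a tree code, (1) reads $p_{sy}=p_sM_{\tau_s,y}$. So $p_s=\beta M_s^\tau$, which gives (a).

For (b), draw $T_s(v)\sim q_s(\cdot|v)$ independently for all $s$ and $v$. Then (1) reads $p_{sy}=p_s\,\mathsf E[M_{T_s,y}]$. Since $T_s$ is independent of $M_s^T$, induction gives $p_s=\mathsf E[\beta M_s^T]$. Therefore
$$\mathsf E\Lambda(U_i,\hat U_i)=\mathsf E\sum_{|s|=i}\sum_v(\beta M^T_s)(v)\,\Lambda(v_1,f_{d,i}(s))\ \ge\ \mathsf E\Delta_i(\beta,T).\qquad\blacksquare$$

## IV. Real-Time Coding with Limited Lookahead: Complete Memory

### A. Average Cost Optimality Equation

The ACOE, for a constant $\lambda$ and a function $h$, is
$$\boxed{\ \lambda+h(\beta)=B(\beta)+\min_{a\in\mathcal A}\sum_{y}h(\beta M_{a,y})\qquad\forall\,\beta\in\mathcal P(\mathcal V).\ }\tag{2}$$
Let $G(\beta,a,y)=\beta M_{a,y}/\|\beta M_{a,y}\|$, which is the belief update of [1]. The sum in (2) is then the average of $h(G(\beta,a,y))$, with $y$ having probability $\|\beta M_{a,y}\|$.

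**Theorem 2.** *Let $\lambda$ be real and let $h:\mathcal P(\mathcal V)\to\mathbf R$ be bounded.*

*(i) If (2) holds with $\le$ in place of $=$, then $D(d)\ge\lambda$.*

*(ii) If (2) holds, then $D(d)=\lambda$. Moreover, if $\mu(\beta)$ attains the minimum in (2) for each $\beta$, then $D(d)$ is achieved by the stationary code*
$$\pi_0=\nu,\qquad X_{i+1}=\mu(\pi_i)(V_{i+1}),\qquad \pi_{i+1}=G(\pi_i,\mu(\pi_i),Y_{i+1}),$$
*with $\hat U_i$ a Bayes response to $\pi_i$.*

*(iii) Equation (2) always has a solution with $0\le h\le(d+1)\Lambda_{\max}$.*

*Proof of (i) and (ii).* Fix a tree $\tau$ and put $p_s=\nu M_s^\tau$. By homogeneity, the hypothesis gives
$$\lambda\|p_s\|+h(p_s)\le B(p_s)+\sum_yh(p_{sy}).\tag{3}$$
Sum over all $s$ with $|s|<N$. Each level of the tree has total mass one, and the $h$ terms at intermediate levels cancel. This leaves
$$\sum_{i=0}^{N-1}\Delta_i(\nu,\tau)\ \ge\ N\lambda+h(\nu)-\sum_{|s|=N}h(p_s).\tag{4}$$
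The last sum is an average of values of $h$ on the simplex, so the right side is within $\sup h-\inf h$ of $N\lambda$. By Lemma 1(b), every code has total expected loss at least $N\lambda-(\sup h-\inf h)$ over the times $0,\ldots,N-1$. This proves (i).

For (ii), define $\tau$ recursively by $\tau_s=\mu(p_s/\|p_s\|)$, choosing arbitrarily when $p_s=0$. Then (3) and (4) are equalities. By Lemma 1(a), the tree code $(\nu,\tau)$ has average distortion $\lambda$. It is the stated code, with $\pi_i=p_{Y^i}/\|p_{Y^i}\|$. $\blacksquare$

*Proof of (iii).* Put $C=(d+1)\Lambda_{\max}$. For $0<\gamma<1$, let
$$J_\gamma(p)=\inf_\tau\sum_{s\in\mathcal Y^*}\gamma^{|s|}B(pM_s^\tau).$$
This function is homogeneous, and on the simplex it lies in $[0,\Lambda_{\max}/(1-\gamma)]$. A tree consists of a map at the root and one freely chosen subtree for each $y$, so
$$J_\gamma(\beta)=B(\beta)+\gamma\min_a\sum_yJ_\gamma(\beta M_{a,y}).\tag{5}$$

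We claim that $J_\gamma(\beta')\le J_\gamma(\beta)+C$ for all $\beta,\beta'\in\mathcal P(\mathcal V)$. Let the system start from $\beta'$, and fix a tree $\tau$. The encoder privately draws a window from $\beta$ and substitutes it for $U_0^d$. Both ends then run the tree code $(\beta,\tau)$ on the altered source.

The altered source starts from $\beta$ and agrees with the true source at all times $i>d$. By Lemma 1(a), the true discounted distortion $\sum_i\gamma^i\mathsf E\Lambda(U_i,\hat U_i)$ is therefore at most $\sum_i\gamma^i\Delta_i(\beta,\tau)+C$. By Lemma 1(b), it is at least $J_\gamma(\beta')$. Taking the infimum over $\tau$ proves the claim.

Let $m_\gamma$ be the infimum of $J_\gamma$ on the simplex. Put $\lambda_\gamma=(1-\gamma)m_\gamma\in[0,\Lambda_{\max}]$ and $h_\gamma(\beta)=J_\gamma(\beta)-m_\gamma\in[0,C]$. Then (5) becomes
$$\lambda_\gamma+h_\gamma(\beta)=B(\beta)+\gamma\min_a\sum_yh_\gamma(\beta M_{a,y}).\tag{6}$$
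By Tychonoff's theorem, $[0,\Lambda_{\max}]\times[0,C]^{\mathcal P(\mathcal V)}$ is compact in the product topology. So $(\lambda_\gamma,h_\gamma)$ has a cluster point $(\lambda,h)$ as $\gamma\uparrow1$. For each fixed $\beta$, equation (6) involves only finitely many coordinates, which do not depend on $\gamma$, and it is continuous in these coordinates and in $\gamma$. Hence $(\lambda,h)$ satisfies (2). $\blacksquare$

**Note 2 (By-products).** No continuity or measurability of $h$ or $\mu$ was used. The function constructed in (iii) is nevertheless concave, hence Borel, since each $h_\gamma$ is concave. With this $h$, (4) shows that the best average distortion over the times $0,\ldots,N-1$ is within $C/N$ of $D(d)$.

The special form of $K$ entered only in the claim. For any irreducible aperiodic $K$, let the fictitious chain run independently until it meets the true chain and copy it afterwards. This is the classical coupling, used also in [6]. The proof then goes through with $d+1$ replaced by the largest expected meeting time.

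### B. The Equation with the Window in the State

The state in [1] is the pair $(v,\beta)$. After a change of sign from rewards to costs, the final equation of [1, Section IV-A] is
$$\lambda+\psi(v,\beta)=B(\beta)+\min_{a}\sum_{\tilde v,y}M_{a,y}(v,\tilde v)\,\psi\big(\tilde v,G(\beta,a,y)\big)\qquad\forall\,v,\beta.\tag{7}$$
The note following it there asserts that any bounded solution has $\lambda=D(d)$. When $\beta M_{a,y}=0$, give $G$ any value. This affects (7) only at states with $\beta(v)=0$, and nothing below depends on the choice.

**Corollary 3.** *If a bounded $\psi$ satisfies (7) with $\le$ in place of $=$, then $D(d)\ge\lambda$. Suppose that (7) holds with equality and that, for each $\beta$, one map $\mu(\beta)$ attains the minimum for all $v$ with $\beta(v)>0$. Then $D(d)=\lambda$, and the stationary code given by $\mu$ is optimal.*

*Proof.* Put $h(\beta)=\sum_v\beta(v)\psi(v,\beta)$. For each fixed $a$, the $\beta$-average over $v$ of the sum in (7) is $\sum_yh(\beta M_{a,y})$. An average of minima is at most the minimum of the averages, with equality when there is a common minimizer. Apply Theorem 2(i) and (ii). $\blacksquare$

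The condition on $\mu$ cannot simply be dropped. The update $G$ is the decoder's posterior when the decoder knows the map $a$. In (7) the map may depend on $v$, so the choice of map passes information to the decoder outside the channel.

**Lemma 4.** *Let the source be uniform on three letters, the channel binary and noiseless, the loss Hamming, and $d\ge1$. Then $\lambda=0$ and $\psi(v,\beta)=B(\beta)$ solve (7), but $D(d)\ge0.1$.*

*Proof.* Since $\psi\ge0$, it suffices to find for each $(v,\beta)$ a map $a$ that makes the sum in (7) zero. Let $\beta_2$ be the second marginal of $\beta$. Choose $u^*$ with $\beta_2(u^*)>0$, taking $u^*=v_2$ if possible, and set
$$a(\tilde v)=\mathbf 1\{\tilde v_1\in\{v_2,u^*\}\}.$$
Every successor $\tilde v$ of $v$ has $\tilde v_1=v_2$, so only $y=1$ contributes to the sum. The first marginal of $G(\beta,a,1)$ is the point mass at $u^*$, so $B(G(\beta,a,1))=0$. Thus (7) holds.

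Now take any code, and let $\epsilon$ be its average error probability over the times $1,\ldots,N$. With entropies in bits and $H_b$ the binary entropy function, Fano's inequality and concavity give
$$N\log_23\le H(Y^N)+\sum_{i=1}^NH(U_i|\hat U_i)\le N\big(1+H_b(\epsilon)+\epsilon\big).$$
For $\epsilon\le0.1$ we have $H_b(\epsilon)+\epsilon<0.57<\log_23-1$. Hence $\epsilon>0.1$. $\blacksquare$

### C. Optimality of Symbol by Symbol Policies

Fix a map $\mu_s:\mathcal U\to\mathcal X$. Let $f[\rho,y]$ be the posterior of $U\sim\rho$ when $\mu_s(U)$ is sent and $y$ is received, defined arbitrarily if $y$ has probability zero. Writing $B$ also for the Bayes envelope on $\mathcal P(\mathcal U)$, put
$$\varphi(u,\rho)=\sum_yP_{Y|X}(y|\mu_s(u))\,B(f[\rho,y]).$$
The code $X_i=\mu_s(U_i)$ with Bayes decoding has distortion $D_s=\sum_uP_U(u)\varphi(u,P_U)$. Let $\beta_k$ denote the $k$th marginal of $\beta$.

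**Theorem 5.** *Suppose that for all $v$ and $\beta$, with $\tilde\beta=G(\beta,a,y)$,*
$$D_s+\sum_{k=2}^{d+1}\varphi(v_k,\beta_k)\le\min_a\sum_{\tilde v,y}M_{a,y}(v,\tilde v)\Big[B(\tilde\beta_1)+\sum_{k=2}^{d+1}\varphi(\tilde v_k,\tilde\beta_k)\Big].\tag{8}$$
*Then $D(d)=D_s$, so symbol by symbol coding with $\mu_s$ is optimal.*

*Proof.* Add $B(\beta_1)=B(\beta)$ to both sides. The result is (7) with $\le$, for $\lambda=D_s$ and the bounded function $\psi(v,\beta)=B(\beta_1)+\sum_{k\ge2}\varphi(v_k,\beta_k)$. Corollary 3 gives $D(d)\ge D_s$, and $D_s$ is achievable. $\blacksquare$

**Note 3.** The theorem of [1, Section IV-B] assumes equality in (8) for the best $\mu_s$, and its corollary takes $\mu_s$ to be the identity. Both print $B(\beta_1)$ where (8) has $B(\tilde\beta_1)$, although the proof there uses the latter.

The literal reading is covered too. Fix $v$ and take $\beta=\rho\otimes\delta_{(v_2,\ldots,v_{d+1})}$. The only term of the printed equality that depends on $\rho$ is $B(\beta_1)=B(\rho)$. That equality therefore forces $B$ to be constant, and then the two readings coincide.

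## V. Summary of the Results

The distortion $D(d)$ is the unique constant for which (2) has a bounded solution, and any choice of minimizers in (2) gives an optimal stationary code. The table shows what replaces each step of the earlier proof.

| Step | In [6] | Here |
|---|---|---|
| Reducing general encoders | Finite horizon theorem of [4], then extension to infinite horizons | Lemma 1, for all horizons at once |
| Discounted equation | Value iteration for weakly continuous kernels | Splitting the tree at its root |
| Relative values | Lipschitz estimate in Wasserstein distance | A uniform bound |
| Solving the ACOE | General theorem on controlled Markov processes | A pointwise cluster point |
| Optimality among all codes | Abelian lemma, randomized policies, derandomization | The telescoping sum (4) |

Only the first and last rows are needed for the implication asserted in [1].

## VI. Conclusion

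The joint law of the current window and the output history is linear in the encoder's rule at each node of the output tree. Every code is therefore at best a mixture of tree codes, and on a tree the optimality equation telescopes. This proves the characterization of $D(d)$ proposed in [1], once the state is taken to be the belief alone. The equation printed in [1] remains a valid lower bound, which is all that its symbol by symbol theorem requires.
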